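# Semi-monotone sets and monotone cells are unknotted balls, without o-minimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu, Gabrielov and Vorobjov proved that semi-monotone sets, and more generally graphs of monotone maps, are regular cells if they are definable in an o-minimal structure. We remove the definability hypothesis, in every dimension and codimension. We also strengthen the conclusion: a homeomorphism of the ambient space carries the set onto a standard open cube. For a definable set this homeomorphism can be chosen definable.

## 1. Introduction

An *affine coordinate subspace* of $\mathbb R^n$ is obtained by fixing some (possibly none) of the coordinates. For a set $I$ of coordinates, $\pi_I:\mathbb R^n\to\mathbb R^I$ is the projection. The empty set counts as connected.

**Definition.** A *monotone $k$-cell* is a non-empty bounded set $X\subset\mathbb R^n$ such that:

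- **(M1)** for some $I$ with $|I|=k$, the set $X$ is the graph of a continuous map defined on an open subset of $\mathbb R^I$;
- **(M2)** the intersection of $X$ with every affine coordinate subspace is connected;
- **(M3)** if $|J|=k$ and $\pi_J(X)$ has non-empty interior, then $\pi_J$ is injective on $X$.

No definability is assumed. A monotone $n$-cell in $\mathbb R^n$ is just a non-empty bounded open set satisfying (M2). By Lemma 1(a) below, this is the notion of semi-monotone set of [BGV1] with the word "definable" deleted. For general $k$, the definable monotone cells are the graphs of monotone maps of [BGV2], and (M3) is their quasi-affinity condition (see §7).

Call $X$ *regular* if $(\overline X,X)$ is homeomorphic to $([-1,1]^k,(-1,1)^k)$.

### Previous results

The main theorem of [BGV1] says that a *definable* semi-monotone set is regular, by a definable homeomorphism. The strongest extension I know is [BGV2, Theorem 13], which says the same for *definable* monotone cells of any codimension. Both proofs rest on triangulation and PL topology.

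Without definability, the closest results concern homotopy type. A set is *monovex* if any two of its points are joined in it by a path that is monotone in each coordinate. Such sets satisfy (M2), and they also appear as $\ell_1$-convex or weakly convex sets [Le, BCDK]. Buhovsky, Solan and Solan [BSS] proved that open monovex sets and closed monovex sets are contractible. The classical slicing theorems [Ho, D1] concern the tameness of a set already known to be a sphere. Here we must first show that the frontier is a manifold at all.

### New results

**Theorem.** *For every monotone $k$-cell $X\subset\mathbb R^n$ there is a homeomorphism $h:\mathbb R^n\to\mathbb R^n$ with*
$$h(X)=(-1,1)^k\times\{0\}.$$
*In particular $X$ is regular. If $X$ is definable in an o-minimal structure over the real field, then $h$ can be chosen definable.*

This improves [BGV1] and [BGV2] in two ways.

1. Regularity holds with no tameness hypothesis.
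2. The conclusion is ambient. This does not follow from regularity, even for semialgebraic cells: the cone over a trefoil is a 2-ball in $\mathbb R^4$ that no ambient homeomorphism flattens.

Only the last sentence of the Theorem uses the regularity theorems of [BGV1, BGV2]. The cusp $\{0<x<1,\ 0<y<x^2\}$ shows that $h$ cannot in general be bi-Lipschitz.

**Corollary.** *The frontier of an open set $U\subset\mathbb R^n$ satisfying (M2), for instance an open monovex set, is a locally flat hypersurface. If $U$ is bounded and non-empty, its frontier is a flat sphere.*

For unbounded $U$, apply $\arctan$ to each coordinate and use the Theorem.

### Method

Approximation by definable sets does not suffice, since an increasing union of PL balls can have a non-manifold or wild frontier. Instead we map $\overline X$ onto a ball by collapsing segments parallel to one axis (§5). A slicing lemma (§4) shows that $\overline X$ is itself a ball, provided that generic horizontal slices split the target in the standard way. This flatness condition is proved by a simultaneous induction (§6). The ambient statement follows in §7.

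## 2. Elementary properties

The lemmas of this section adapt facts from [BGV1, BGV2] to the non-definable setting.

We use the maximum norm and write $\operatorname{fr}X=\overline X\setminus X$. One coordinate $t$ is singled out and written last, and its direction is called vertical. The projection forgetting $t$ is $\pi$, and $X_c=X\cap\{t=c\}$. A *box* is a product of intervals of any kind, including points and $\mathbb R$.

**Lemma 1.** *Let $X\subset\mathbb R^n$ be bounded and satisfy (M2), and let $K=\overline X$.*

*(a) $X\cap B$ is connected for every box $B$. Hence (M2) passes to intersections with boxes and to coordinate projections.*

*(b) $K\cap B$ is connected for every closed box $B$.*

*(c) If $X$ meets all open orthants with vertex $z$, then $z\in X$.*

*(d) All but countably many $c\in\mathbb R$ are* generic*, meaning that every point of $K_c$ lies in the closure of each of $X\cap\{t<c\}$, $X_c$ and $X\cap\{t>c\}$.*

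*Proof.* (a) If $Z$ and $Z_c$ are connected, so is $Z\cap\{t\le c\}$. Indeed, one part of a separation would miss $Z_c$, and that part would be open and closed in $Z$. The same holds for $t\ge c$. By taking increasing unions, if $Z$ and all $Z_c$ are connected, then $Z\cap\{t\in J\}$ is connected for every interval $J$. Now induct on the number of factors of $B$ that are neither points nor $\mathbb R$.

(b) Let $B_\varepsilon$ be the open $\varepsilon$-neighbourhood of $B$. Then $K\cap B$ is the nested intersection of the compact connected sets $\overline{X\cap B_\varepsilon}$.

(c) By (a) and induction on $i$, the set $X$ meets each of the sets
$$\{x_j=z_j\text{ for }j\le i,\quad \pm(x_j-z_j)>0\text{ for }j>i\}.$$

(d) Exclude the endpoints of the intervals $t(X\cap B)$, where $B$ runs over the rational open boxes. If $c$ is not excluded and $B$ contains a point of $K_c$, then $c$ lies in the closure of $t(X\cap B)$, and hence in its interior. ∎

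A *basis* of a monotone $k$-cell $X$ is a set $I$ of $k$ coordinates such that $\pi_I|_X$ is injective. By invariance of domain, (M1) holds for every basis. We say that $X$ has *graph type* if some basis omits $t$, and *band type* otherwise.

**Lemma 2.** *Let $X$ be a monotone $k$-cell.*

*(a) A non-empty relatively open subset of $X$ satisfying (M2) is a monotone $k$-cell. A monotone $k$-cell contained in $X$ is open in $X$ and has the same bases. The product of $X$ with a point or a bounded open interval is a monotone cell.*

*(b) If $t$ is non-constant on $X$, every non-empty $X_c$ is a monotone $(k-1)$-cell.*

*(c) In graph type, $\pi$ maps $X$ homeomorphically onto a monotone $k$-cell.*

*(d) In band type, $\pi X$ is a monotone $(k-1)$-cell, and $X$ is open in $\pi X\times\mathbb R$.*

*Proof.* (a) The first two statements follow from the definition and invariance of domain. For products, the only point to check is that no $\pi_J(X)$ with $|J|=k+1$ has interior. If one did, a $k$-subset of $J$ would violate (M3).

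For the remaining parts, let $I$ be a basis, and write $X$ as the graph of $(f_j)_{j\notin I}$ over $U=\pi_I(X)$. The open set $U$ is connected and meets axis-parallel lines in intervals. We have:

$(*)$ *If $f_j$ is non-constant on one of these intervals, in direction $i$, then $(I\setminus\{i\})\cup\{j\}$ is a basis.*

Indeed, by continuity and the intermediate value theorem, the corresponding projection of $X$ has interior.

(b) By $(*)$ we may assume $t\in I$. Then $X_c$ satisfies (M1) and (M2). Suppose that $|J|=k-1$ and that $z$ is an interior point of $\pi_J(X_c)$. Then $t\notin J$. Choose points of $X_c$ projecting into each open orthant at $z$, and move them in the $t$-direction of the chart $\pi_I$. This shows that, for $(z',c')$ near $(z,c)$, the set $\pi_J(X_{c'})$ meets all open orthants at $z'$. By Lemma 1(c) it contains $z'$. So $J\cup\{t\}$ is a basis of $X$, and $\pi_J$ is injective on $X_c$.

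(c) This is immediate from a basis omitting $t$ and Lemma 1(a).

(d) For any basis $I$, no $f_j$ depends on $t$, by $(*)$. So $\pi X$ is a continuous graph over an open subset of $\mathbb R^{I\setminus\{t\}}$, and $X$ is open in $\pi X\times\mathbb R$. It remains to check (M3). Suppose that $|J|=k-1$ and $\pi_J(\pi X)$ has interior. This set is the union of the $\sigma$-compact sets $\pi_J(X_c)$, $c\in\mathbb Q$. By Baire's theorem one of them has interior. The proof of (b) shows that $J\cup\{t\}$ is a basis of $X$, so $\pi X$ is a graph over $\mathbb R^J$. ∎

## 3. Topological tools

A *$d$-ball* is a space homeomorphic to $[-1,1]^d$. A $d$-ball $D$ in a $d$-sphere $\Sigma$ is *flat* if $\Sigma\setminus\operatorname{int}D$ is a $d$-ball. A *face* of a $(d+1)$-ball $P$ is a flat $d$-ball in $\partial P$.

Homeomorphisms between boundaries of balls extend by coning. So a flat pair $(\Sigma,D)$ is homeomorphic to (sphere, hemisphere). Likewise, if $D$ is a face of $P$, there is a homeomorphism $P\to D\times[0,1]$ sending each $y\in D$ to $(y,0)$.

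Two balls $P_-,P_+$ form a *splitting* of $M=P_-\cup P_+$ if $D=P_-\cap P_+$ is a face of both. Then $M\cong D\times[-1,1]$, with $P_\pm$ corresponding to the two halves.

Let $v_1\le v_2$ be continuous functions on a $d$-ball $P$ that agree exactly on $\partial P$. The closed region between their graphs is a *lens* over $P$. Rescaling vertical segments shows that it is a $(d+1)$-ball. Its boundary is the union of the two graphs, a copy of the double $2P$.

We use three classical results.

**Bing's shrinking criterion** [D3, §5]. *Let $Q:\widetilde K\to K$ be a continuous surjection of compact metric spaces. Suppose that for every $\varepsilon>0$ there is a homeomorphism $g$ of $\widetilde K$ such that $Qg$ is $\varepsilon$-close to $Q$ and $\operatorname{diam}g(F)<\varepsilon$ for every fibre $F$ of $Q$. Then $Q$ is a uniform limit of homeomorphisms.*

**Flatness criterion.** *Let $D$ be a $d$-ball in a $d$-sphere $\Sigma$. If $d\le2$, then $D$ is flat. If $d\ge3$, then $D$ is flat provided that, for every $z\in\partial D$ and every neighbourhood $V$ of $z$ in $\Sigma$, all loops in $\Sigma\setminus D$ sufficiently near $z$ are null-homotopic in $V\setminus D$.*

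For $d=2$ this is the Schoenflies theorem. For $d\ge3$, the same condition holds automatically on the side of $\operatorname{int}D$, so $\partial D$ is 1-LCC in $\Sigma$. It is therefore locally flat, by Bing [Bi] for $d=3$, Freedman and Quinn [FQ, §9.3] for $d=4$, and Černavskii [Ce] and Daverman [D2] for $d\ge5$. Brown's collar and Schoenflies theorems [Br] then show that $D$ is flat.

**Cell-like maps** [La]. *A proper continuous surjection between manifolds whose fibres are points or arcs is a homotopy equivalence.*

**Lemma 3.** *Let $p:\Sigma\to S$ be a continuous surjection of $d$-spheres whose fibres are points or arcs. Let $D\subset\Sigma$ be compact and meet each fibre in a connected set. Let $O\subset S$ be open, and suppose that all components of $O\setminus p(D)$ are simply connected. Then so are all components of $p^{-1}(O)\setminus D$.*

*Proof.* By the result just quoted, all components of $N_0=p^{-1}(O\setminus p(D))$ are simply connected. Let $N$ be a component of $p^{-1}(O)\setminus D$, let $\widetilde N$ be its universal cover, and let $T\subset\widetilde N$ be the preimage of $N\setminus N_0$. The set $T$ is closed in $\widetilde N$.

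For $y\in p(D)$, the set $p^{-1}(y)\setminus D$ consists of at most two half-open arcs. So each fibre of the natural map $T\to S$ is a topological disjoint union of half-open arcs, and has zero compactly supported cohomology. The Leray spectral sequence with compact supports gives $H_c^*(T;\mathbb Z/2)=0$. By duality,
$$H_i(\widetilde N,\widetilde N\setminus T;\mathbb Z/2)\cong H_c^{d-i}(T;\mathbb Z/2)=0\quad\text{for all }i.$$
(See [Bre, Chapters IV and V] for both tools.)

Thus $\widetilde N\setminus T$ is non-empty and connected. It covers $N\cap N_0$, which is therefore a component of $N_0$ and so is simply connected. Hence the covering has one sheet, and $N$ is simply connected. ∎

## 4. The slicing lemma

**Lemma 4.** *Let $M$ be a $k$-ball and $K$ a compact metric space. Let $p:K\to M$ and $t:K\to[\alpha,\beta]$, with $\alpha<\beta$, be continuous surjections such that $t$ maps each fibre of $p$ bijectively onto an interval or a point. Suppose that, for a dense set of $c\in(\alpha,\beta)$, the sets*
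$$M_{\le c}=p(\{t\le c\}),\qquad M_{\ge c}=p(\{t\ge c\})$$
*form a splitting of $M$. Then $K$ is a $k$-ball and $\partial K=p^{-1}(\partial M)$.*

We thicken a dense sequence of levels, as in Denjoy's construction, show that the result is a ball, and then shrink the thickened levels back. The last step adapts the method of Bing and Bean for null sequences of starlike sets [Be].

*Proof.* Identify $K$ with its image in $M\times[\alpha,\beta]$ under $(p,t)$. Since the fibres are intervals,
$$M_{\le c}\cap M_{\ge c}=p(\{t=c\}).\tag{1}$$

Choose distinct splitting levels $c_1,c_2,\dots$ that are dense in $(\alpha,\beta)$. Choose a continuous non-decreasing surjection $q:[0,1]\to[\alpha,\beta]$ whose non-trivial fibres are exactly the intervals $I_j=q^{-1}(c_j)$. For example, invert $c\mapsto c+\sum_{c_j<c}2^{-j}$ and rescale. The $I_j$ have dense union, and their lengths tend to $0$. Put
$$A_\tau=M_{\le q(\tau)},\qquad B_\tau=M_{\ge q(\tau)},\qquad \widetilde K=\{(y,\tau):y\in A_\tau\cap B_\tau\}.$$
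Each of the conditions $y\in A_\tau$ and $y\in B_\tau$ is closed in $(y,\tau)$, so $\widetilde K$ is compact. By (1), $Q(y,\tau)=(y,q(\tau))$ defines a surjection $Q:\widetilde K\to K$.

**Step 1. There is a continuous path $(h_\tau)_{\tau\in[0,1]}$ of homeomorphisms of $M$ such that**
$$h_\sigma(A_\sigma)\cap h_\tau(B_\tau)=\emptyset\qquad\text{for }\sigma<\tau.\tag{2}$$

The splitting at $c_j$ gives a flow $\varphi^j_u$ on $M$, along the factor $[-1,1]$, with
$$\varphi^j_u(M_{\ge c_j})\subset M\setminus M_{\le c_j}\qquad\text{for }u>0.\tag{3}$$
Let $\lambda_j(\tau)$ be the length of $I_j\cap[0,\tau]$. For positive numbers $\varepsilon_j$ to be chosen, set
$$h^m_\tau=\prod_{j\le m}\varphi^j_{\varepsilon_j\lambda_j(\tau)},$$
where the factors are written from left to right in order of increasing $c_j$.

Let $\sigma<\tau$. Factors with $I_j$ to the left of $\sigma$ are the same in $h^m_\sigma$ and $h^m_\tau$. Factors with $I_j$ to the right of $\sigma$ are trivial in $h^m_\sigma$. Therefore
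$$(h^m_\sigma)^{-1}h^m_\tau=\prod_{j\le m}\varphi^j_{\varepsilon_j(\lambda_j(\tau)-\lambda_j(\sigma))}.$$
Every factor with positive time has $q(\sigma)\le c_j\le q(\tau)$. Apply (3) to these factors from right to left, using $M\setminus M_{\le c}\subset M_{\ge c'}$ for $c'\le c$. If there is at least one such factor, the product maps $B_\tau$ into $M\setminus A_\sigma$.

So $h^m$ satisfies (2) on the compact set
$$P_m=\Big\{(\sigma,\tau):\sum_{j\le m}(\lambda_j(\tau)-\lambda_j(\sigma))\ge 1/m\Big\}.$$
By compactness there is $\delta_m\in(0,1]$ such that $h^m_\sigma(A_\sigma)$ and $h^m_\tau(B_\tau)$ are at least $3\delta_m$ apart for all $(\sigma,\tau)\in P_m$.

Give the space of paths of homeomorphisms the complete metric of uniform convergence of the maps and their inverses. As $\varepsilon_{m+1}\to0$, the path $h^{m+1}$ tends to $h^m$. Choose the $\varepsilon_j$ successively so that the distance from $h^{m+1}$ to $h^m$ is at most $2^{-m}\min(\delta_1,\dots,\delta_m)$. The limit path $h$ is then within $\delta_m$ of $h^m$ for every $m$. Every pair $\sigma<\tau$ lies in some $P_m$, so (2) holds.

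**Step 2. The space $\widetilde K$ is a ball.**

Define $H:\widetilde K\to M$ by $H(y,\tau)=h_\tau(y)$. It is injective by (2). For $z\in M$, the closed sets $\{\tau:z\in h_\tau(A_\tau)\}$ and $\{\tau:z\in h_\tau(B_\tau)\}$ cover $[0,1]$ and contain $1$ and $0$ respectively. So they meet, and $H$ is onto. Thus $H$ is a homeomorphism. Each $h_\tau$ preserves $\partial M$, so
$$\partial\widetilde K=\{(y,\tau)\in\widetilde K:y\in\partial M\}.\tag{4}$$

By (2), $H$ maps the three sets $\{\tau<\sigma\}$, $\{\tau=\sigma\}$, $\{\tau>\sigma\}$ into
$$h_\sigma(M\setminus B_\sigma),\qquad h_\sigma(A_\sigma\cap B_\sigma),\qquad h_\sigma(M\setminus A_\sigma)$$
respectively. These sets partition $M$, so all three maps are onto. Hence $h_\sigma^{-1}H$ maps $\{\tau\le\sigma\}$ onto $A_\sigma$ and $\{\tau\ge\sigma\}$ onto $B_\sigma$, and it sends $(y,\sigma)$ to $y$.

Apply this at both endpoints of $I_j=[a,b]$, and put $D=M_{\le c_j}\cap M_{\ge c_j}$. Since $D$ is a face of both halves, we obtain coordinates
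$$(y,u):\widetilde K\xrightarrow{\ \cong\ }D\times[a-1,b+1]\tag{5}$$
that extend the original coordinates on $\{\tau\in I_j\}=D\times[a,b]$.

**Step 3. The map $Q$ satisfies the shrinking criterion.**

Fix $\varepsilon>0$. The non-trivial fibres of $Q$ have the form $\{y\}\times I_i$, and only finitely many $I_i$ have length at least $\varepsilon$. Let $I_j=[a,b]$ be one of these. Use the coordinates (5), and put $\rho=\operatorname{dist}(u,[a,b])$. We record three facts.

(i) For every $r>0$ there is $r'\in(0,r)$ such that each fibre meeting $\{\rho\le r'\}$ lies in $\{\rho<r\}$. This follows by compactness, because $\{\rho=0\}$ is a union of fibres.

(ii) The diameters of the fibres meeting $\{0<\rho\le r\}$ tend to $0$ uniformly as $r\to0$. Indeed, only finitely many $I_i$ exceed a given length, and those with $i\ne j$ are at positive distance from $I_j$.

(iii) A homeomorphism that preserves $y$ and is supported in $\{\rho\le r\}$ changes $Q$ by an amount tending uniformly to $0$ with $r$. This holds because $Q$ is independent of $u$ on $D\times[a,b]$.

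Choose $\delta>0$ so that every set whose $y$-diameter and $u$-diameter are at most $3\delta$ has diameter less than $\varepsilon$ in $\widetilde K$. Choose $r_0\in(0,1)$ so that the fibres in (ii) have $y$- and $u$-diameter at most $\delta$, and the change in (iii) is less than $\varepsilon$. Choose $\ell\ge1$ with $(b-a+2)/(2\ell+1)\le\delta$. By (i), choose $r_0>r_1>\dots>r_\ell>0$ so that each fibre meeting $\{\rho\le r_i\}$ lies in $\{\rho<r_{i-1}\}$.

The points $a-r_i$ and $b+r_i$ cut $[a-r_0,b+r_0]$ into $2\ell+1$ pieces. Let $\theta$ be an increasing homeomorphism of $[a-1,b+1]$ that is the identity outside $[a-r_0,b+r_0]$ and maps the pieces to intervals of equal length. That length is at most $\delta$. Put $g_j(y,u)=(y,\theta(u))$.

Let $F$ be a fibre meeting $\{\rho\le r_0\}$. Its $y$-diameter is at most $\delta$. Let $i$ be the largest index such that $F$ meets $\{\rho\le r_i\}$.

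- If $i\ge1$, the interval $u(F)$ lies in at most three consecutive pieces.
- If $i=0$, then $u(F)$ has length at most $\delta$, and its part inside $[a-r_0,b+r_0]$ lies in one outermost piece.

In both cases $\theta(u(F))$ has length at most $3\delta$. So $\operatorname{diam}g_j(F)<\varepsilon$.

Do this for each $I_j$ of length at least $\varepsilon$. Take the numbers $r_0$ so small that no fibre meets two of the sets $\{\rho\le r_0\}$, which is possible because the levels $c_j$ are distinct. Fibres meeting none of these sets already have diameter less than $\varepsilon$. The composite of the $g_j$ is the required homeomorphism.

Thus $Q$ is a uniform limit of homeomorphisms. So $K$ is a $k$-ball and $\partial K=Q(\partial\widetilde K)$. By (4), this equals $p^{-1}(\partial M)$. ∎

## 5. Collapsing vertical segments

Let $X$ be a monotone $k$-cell, and put $K=\overline X$, $X'=\pi X$ and $K'=\pi K=\overline{X'}$. Assume that $X'$ is regular. We construct a $k$-ball $M$ and a continuous surjection $p:K\to M$, called the *shadow map* of $X$, with the following properties.

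**(S)** *The fibres of $p$ are points or vertical segments; $p^{-1}(\partial M)=\operatorname{fr}X$; and $\pi|_K$ factors continuously through $p$.*

**Graph type.** Take $M=K'$ and $p=\pi$. The fibres are connected by Lemma 1(b). Since $X$ is the graph of a continuous function on $X'$, we have $p^{-1}(X')=X$.

**Band type.** Write $X=\{(x,t):x\in X',\ f(x)<t<g(x)\}$. Since $X$ is open in $X'\times\mathbb R$, the disjoint sets
$$Z_-=\{t\le f(x)\},\qquad Z_+=\{t\ge g(x)\}$$
are closed in $X'\times\mathbb R$. Let $d_\pm$ be the distance to $Z_\pm$, and put $s=d_-/(d_-+d_+)$ on $X'\times\mathbb R$. This function is continuous, equals $0$ exactly on $Z_-$, and equals $1$ exactly on $Z_+$. It is non-decreasing in $t$, because $d_-$ is non-decreasing and $d_+$ is non-increasing.

Choose a continuous function $w:K'\to[0,1]$ with zero set $\partial K'$. Define $v(x,t)=w(x)s(x,t)$ for $x\in X'$, and $v(x,t)=0$ for $x\in\partial K'$. Then $v$ is continuous on $K'\times\mathbb R$. Put
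$$M=\{(x,u):x\in K',\ 0\le u\le w(x)\},\qquad p(x,t)=(x,v(x,t)).$$
The set $M$ is a lens over $K'$. For $x\in X'$, the vertical fibre of $K$ is an interval containing $[f(x),g(x)]$. So $p$ is onto, and its fibres are connected because $v$ is monotone in $t$. Finally, $0<v<w$ holds exactly on $X$. This proves (S).

## 6. Regularity and flatness of faces

A pair $(X,Y)$ is *adjacent* if:

- $X$ is a monotone $k$-cell;
- $Y\subset\operatorname{fr}X$ is a monotone $(k-1)$-cell;
- there is a monotone $k$-cell $W\supset X\cup Y$, called a *witness*, in which $Y$ is closed.

A coordinate $t$ is *passive* for $X$ if $X=\pi X\times J$, where $J$ is a point or an open interval. Otherwise it is *active*. A coordinate is active for a pair if it is active for either member. Intersecting with $\{t\in J\}$, or projecting along $t$, does not make any other coordinate active.

**Proposition 5.** *The following hold for every $m\ge0$, in all ambient dimensions, for cells and pairs with at most $m$ active coordinates.*

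- **(R$_m$)** *Every monotone cell is regular.*
- **(F$_m$)** *If $(X,Y)$ is adjacent, then $\overline Y$ is a face of $\overline X$.*
- **(D$_m$)** *If $Y\subset X$ are monotone cells of equal dimension, then $\overline Y$, placed in one half of the double $2\overline X$, is flat.*

*Proof.* We first show that (R$_m$) and (F$_m$) imply (D$_m$). The set
$$W=(X\times(0,1))\cup(Y\times(0,2))$$
is open in $X\times(0,2)$. It satisfies (M2), because a box meets its two parts in connected sets, which intersect if both are non-empty. So $W$ is a witness for the pair $(X\times(0,1),Y\times\{1\})$, which has at most $m$ active coordinates. By (F$_m$), the ball $\overline Y\times\{1\}$ is flat in $\partial(\overline X\times[0,1])$. This sphere is the union of $\overline X\times\{1\}$ and a complementary ball, so coning identifies it with $2\overline X$. This gives (D$_m$).

We now induct on $m$. For $m=0$ the cells are boxes, so (R$_0$) is clear. Statement (F$_0$) follows from Newman's theorem that the closed complement of a PL $d$-ball in a PL $d$-sphere is a PL ball [RS, Corollary 3.13]. Let $m\ge1$, and assume all three statements for $m-1$.

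### Proof of (R$_m$)

Let $t$ be an active coordinate of $X$. It is non-constant on $X$. By (R$_{m-1}$), the cell $\pi X$ is regular, so the shadow map $p:K\to M$ is defined. By Lemma 4 and (S), it suffices to show that every generic $c\in t(K)$ gives a splitting of $M$.

Put $X_-=X\cap\{t<c\}$ and $X_+=X\cap\{t>c\}$. The sets $X_-$, $X_c$, $X_+$ are monotone cells with closures $K\cap\{t\le c\}$, $K_c$, $K\cap\{t\ge c\}$. Their projections are regular by (R$_{m-1}$). By (1), we must show that $M_{\le c}$ and $M_{\ge c}$ are balls having $p(K_c)$ as a face.

In graph type, the pairs $(\pi X_\pm,\pi X_c)$ are adjacent with witness $\pi X$, so (F$_{m-1}$) applies.

In band type, put $P=\overline{\pi X_-}$. The monotonicity of $v$ gives
$$M_{\le c}=\{(x,u):x\in P,\ 0\le u\le v(x,c)\}.$$
We have $v(x,c)>0$ exactly when $x\in\pi X$ and $f(x)<c$, that is, when $x\in\pi X_-=\operatorname{int}P$. So $M_{\le c}$ is a lens over $P$. The set $p(K_c)$ is the copy of $\overline{\pi X_c}$ in its upper graph. Since $\pi X_c\subset\pi X_-$ are monotone $(k-1)$-cells, (D$_{m-1}$) shows that $p(K_c)$ is a face. The same argument applies to $M_{\ge c}$, which is the lens between $v(\cdot,c)$ and $w$ over $\overline{\pi X_+}$. This proves (R$_m$).

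### Proof of (F$_m$)

Let $(X,Y)$ be adjacent with witness $W$, and let $t$ be an active coordinate of the pair. By (R$_m$), the set $K=\overline X$ is a $k$-ball with boundary $\Sigma=\operatorname{fr}X$, and $D=\overline Y\subset\Sigma$ is a $(k-1)$-ball. We may assume $k-1\ge3$, and we verify the flatness criterion.

Fix $z\in\partial D$ and an open cube $V$ centred at $z$. Choose $a<t(z)<b$, generic for both $X$ and $Y$, with $\{\pi z\}\times[a,b]\subset V$. Let $X^*,Y^*,W^*$ be the intersections of $X,Y,W$ with $\{a<t<b\}$. Then $(X^*,Y^*)$ is adjacent with witness $W^*$. By (R$_m$) and genericity,
$$\Sigma^*:=\operatorname{fr}X^*=(\Sigma\cap\{a\le t\le b\})\cup K_a\cup K_b\tag{6}$$
is a $(k-1)$-sphere, and $D^*:=\overline{Y^*}=D\cap\{a\le t\le b\}$.

Let $p:\Sigma^*\to S=\partial M$ be the restriction of the shadow map of $X^*$. It is onto, and its fibres are points or vertical segments. By Lemma 1(b), the set $D^*$ meets each fibre in a connected set.

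We will contract small loops in $\Sigma^*\setminus D$ using Lemma 3, and then push the contractions from $K_a$ and $K_b$ into $\Sigma$.

**Claim 1.** *The point $p(z)$ has arbitrarily small open neighbourhoods $O\subset S$ such that all components of $O\setminus p(D^*)$ are simply connected.*

The cells $X^*$ and $W^*$ have the same type, by Lemma 2(a). There are three cases.

*Case 1: $X^*$ has graph type.* Then $\pi$ is a homeomorphism on $W^*$, so $Y^*$ also has graph type. The pair $(\pi X^*,\pi Y^*)$ is adjacent with witness $\pi W^*$. By (F$_{m-1}$), the ball $p(D^*)$ is flat in $S$.

*Case 2: $X^*$ has band type and $Y^*$ has graph type.* The $(k-1)$-manifold $\pi Y^*$ lies in the $(k-1)$-ball $\overline{\pi X^*}$. By invariance of domain, $\pi Y^*\subset\pi X^*$. So the connected set $Y^*$ lies in one of the two sets $Z_\pm$ associated with $X^*$. Hence $p(D^*)$ is the copy of $\overline{\pi Y^*}$ in one half of $S=2\,\overline{\pi X^*}$. It is flat by (D$_{m-1}$).

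*Case 3: both have band type.* A non-empty vertical fibre of $Y^*$ is open and closed in the corresponding fibre of $W^*$, so the two fibres are equal. It follows that $\pi Y^*$ is disjoint from $\pi X^*$. It is also closed in $\pi W^*$, since its complement is the open set $\pi(W^*\setminus Y^*)$. Thus $(\pi X^*,\pi Y^*)$ is adjacent with witness $\pi W^*$. By (F$_{m-1}$), the set $p(D^*)$ is a flat $(k-2)$-ball in the equator of $S=2\,\overline{\pi X^*}$.

In each case $(S,p(D^*))$ is homeomorphic to a round sphere together with either a hemisphere or a hemisphere of its equator. In these models, small round neighbourhoods have the required property. This proves Claim 1.

**Claim 2.** *For $c\in\{a,b\}$ there are a neighbourhood $V_c$ of $z_c=(\pi z,c)$ and a continuous map*
$$r_c:(V_c\cap K_c)\setminus D\to(V\cap\Sigma)\setminus D$$
*that fixes every point of its domain lying in $\Sigma$.*

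We may assume $K_c\ne\emptyset$. By genericity, Lemma 2(b) and (R$_{m-1}$), the set $K_c=\overline{X_c}$ is a $(k-1)$-ball with boundary $K_c\cap\Sigma$. Also $D\cap K_c=\overline{Y_c}$. If $Y_c\ne\emptyset$, then $t$ is non-constant on $Y$ by genericity, and $(X_c,Y_c)$ is adjacent with witness $W_c$. In that case $\overline{Y_c}$ is a face of $K_c$, by (F$_{m-1}$). There are three possibilities for $z_c$.

- If $z_c$ lies outside the compact set $\partial K_c\setminus Y_c$, choose $V_c$ disjoint from that set. The domain of $r_c$ then misses $\Sigma$, and we take $r_c$ constant. The target is non-empty because $z\in\partial D$.
- If $z_c\in\partial K_c\setminus D$, project to the boundary in a small half-space chart of $K_c$.
- If $z_c\in\operatorname{fr}Y_c$, then, since $\overline{Y_c}$ is a face, $K_c$ has a chart $[0,1)^2\times(-1,1)^{k-3}$ centred at $z_c$ and contained in $V$, in which $\partial K_c=\{\xi_1\xi_2=0\}$ and $D\cap K_c=\{\xi_2=0\}$. Put $r_c(\xi_1,\xi_2,\dots)=(0,\xi_2,\dots)$.

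This proves Claim 2.

Since $\pi$ factors continuously through $p$, we can choose $O$ in Claim 1 so small that $p^{-1}(O)\subset V$ and $p^{-1}(O)\cap K_c\subset V_c$ for $c=a,b$. By Lemma 3, all components of $N=p^{-1}(O)\setminus D$ are simply connected.

By (6), $N$ is the union of the relatively closed sets $N\cap\Sigma$, $N\cap K_a$ and $N\cap K_b$. The identity on the first set and the maps $r_a,r_b$ on the other two agree on overlaps. They define a continuous map
$$r:N\to(V\cap\Sigma)\setminus D.$$

Every loop in $\Sigma\setminus D$ sufficiently near $z$ lies in $N\cap\Sigma$. It is null-homotopic in $N$ and is fixed by $r$. So it is null-homotopic in $(V\cap\Sigma)\setminus D$. By the flatness criterion, $D$ is flat. This proves (F$_m$) and the Proposition. ∎

## 7. Proof of the Theorem

We induct on $n$. The case $k=0$, which includes $n=0$, is trivial. Put $K=\overline X$, choose $L>\max_K|t|$, and let
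$$W=\pi X\times(-L,L).$$
This is a monotone cell, of dimension $e$ say. Apply the inductive hypothesis to $\pi X$. It gives a homeomorphism of $\mathbb R^n$ carrying $\overline W$ onto the cube $[-1,1]^e\subset\mathbb R^e\times\{0\}$. We use it to identify $\overline W$ with this cube.

By Proposition 5, $K$ is a $k$-ball with interior $X$. So it suffices to find a homeomorphism of $\mathbb R^e$ carrying $K$ onto $[-1,1]^k\times\{0\}$, and to multiply it by the identity of $\mathbb R^{n-e}$.

**Band type ($e=k$).** By Proposition 5(D), $K$ is flat in $2\overline W$. Identify this double with $\mathbb R^k\cup\{\infty\}$, extending the identification of $\overline W$ with the cube. Then some homeomorphism of this sphere carries $K$ onto $[-1,1]^k$. After composing with a homeomorphism supported in the complementary ball, we may assume that it fixes $\infty$. Restrict it to $\mathbb R^k$.

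**Graph type ($e=k+1$).** In the original coordinates, let $X$ be the graph of $f:\pi X\to\mathbb R$, and put
$$W_+=\{(x,t)\in W:t>f(x)\},\qquad W_-=\{(x,t)\in W:t<f(x)\}.$$
These are open subsets of $W$, and they satisfy (M2). Indeed, let $S$ be an affine coordinate subspace of $\mathbb R^{n-1}$. Then $W_+\cap(S\times\mathbb R)$ is homeomorphic to $(\pi X\cap S)\times(0,1)$. For $|c|<L$, the set $W_+\cap(S\times\{c\})$ is homeomorphic to $X\cap(S\times(-\infty,c))$. Both sets are connected, and the case of $W_-$ is symmetric.

So the pairs $(W_\pm,X)$ are adjacent with witness $W$. By Proposition 5, the sets $\overline{W_\pm}$ are balls and $K$ is a face of both. A point of $\overline{W_+}\cap\overline{W_-}$ has points of $K$ weakly below it and weakly above it, so it lies in $K$ by Lemma 1(b). Hence $\overline{W_-}$ and $\overline{W_+}$ form a splitting of $\overline W$ along $K$.

This gives a self-homeomorphism of the cube $[-1,1]^{k+1}$ carrying $K$ onto $[-1,1]^k\times\{0\}$. Extend it radially outside the cube. The topological statement is proved.

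**The definable case.** For definable $X$, condition (M3) is equivalent to quasi-affinity in the sense of [BGV2]: a coordinate projection is injective on $X$ if and only if its image has dimension $k$. This is because definable bijections preserve dimension, and a definable set of dimension $k$ has a projection to $k$ coordinates with non-empty interior.

By [BGV2, Theorem 9], the definable monotone cells are therefore the graphs of monotone maps, with semi-monotone sets as the case of codimension zero. By [BGV1] and [BGV2, Theorem 13], they are regular by definable homeomorphisms. This applies to $X$, $W$ and $W_\pm$.

Next, let $D\subset\Sigma$ be definably homeomorphic to a $d$-ball and a $d$-sphere respectively. Triangulate the pair. Definably homeomorphic compact polyhedra are PL homeomorphic [Sh], so we obtain a PL ball in a PL sphere. By Newman's theorem, $\Sigma\setminus\operatorname{int}D$ is definably a ball.

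Thus both uses of flatness in this section hold definably. The remaining operations are coning, radial extension, products, stereographic projection, and moving an interior point of a ball. All of them can be performed definably. So the same induction produces a definable $h$. ∎
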